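\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\Go}{\mathscr G^{(0)}}
\newcommand{\Bis}{\Gamma_c(\mathscr G)}
\newcommand{\Is}{\mathop{\mathrm{Is}}}
\newcommand{\dom}{\mathop{\boldsymbol d}}
\newcommand{\ran}{\mathop{\boldsymbol r}}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Connell--Passman theorems for groupoid algebras]{The Connell--Passman theorems for \'etale groupoid algebras with applications to inverse semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the algebra of an ample groupoid over a commutative ring is prime and when it is semiprime, answering a question of Steinberg. In the Hausdorff case, the algebra over an integral domain is prime if and only if the groupoid is topologically transitive and no reduction to a compact open set of units has a non-trivial compact open normal subgroup bundle. In general, the answer is in terms of the simple modules of normal subgroups of bounded order in the isotropy groups. As an application we characterize the prime and the semiprime inverse semigroup algebras.
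\end{abstract}

\maketitle

\section{Introduction}
Steinberg~\cite{St10}, and independently Clark, Farthing, Sims and Tomforde~\cite{CFST}, attached a convolution algebra $R\G$ to an ample groupoid $\G$. Group algebras, inverse semigroup algebras and Leavitt path algebras are all of this form, and ring-theoretic properties such as simplicity~\cite{SS} have been successfully studied through the groupoid.

This paper concerns primeness and semiprimeness. For a group $G$ and a commutative ring $R$ both properties are well understood. Connell~\cite{Connell} proved that $RG$ is prime exactly when $R$ is an integral domain and the only finite normal subgroup of $G$ is trivial. By a theorem of Passman~\cite{Pa62,PaBook}, $RG$ is semiprime exactly when $R$ is reduced and no finite normal subgroup has order a zero-divisor in $R$.

The problem for groupoids was taken up in~\cite{St19}. It is shown there that topological transitivity is necessary for primeness. Over an integral domain it is also sufficient if $\G$ is Hausdorff and effective. The main theorem of that paper says that $R\G$ is prime if some $R$-dense orbit has a prime isotropy group algebra, which extends a result of Munn~\cite{Munn} on bisimple inverse semigroups. Rigby and van den Hove~\cite[Thm.~4.4]{RvdH} improved this in the Hausdorff case: topological transitivity and a dense set of units with prime isotropy group algebras suffice. There are parallel results for semiprimeness, but none of these conditions on the isotropy is necessary. For groupoids of (partial) group actions one can appeal to the work of Passman~\cite{Pa84} and of L\"annstr\"om, Lundstr\"om, \"Oinert and Wagner~\cite{LLOW} on group graded rings, but a general groupoid need not have a suitable grading. A complete characterization is posed as an open question in~\cite{St19}, where the special case of inverse semigroups is described as long-standing.

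We answer this question for all ample groupoids and all commutative coefficient rings, with no countability assumption. For Hausdorff groupoids the theorems of Connell and Passman hold once finite normal subgroups are replaced by compact open normal subgroup bundles in reductions of $\G$ to open sets of units, and topological transitivity is added for primeness (Theorem~\ref{t:hausdorff}). The same is true whenever the singular ideal vanishes. This is akin to the infinite conjugacy class criterion for factoriality of groupoid von Neumann algebras in~\cite{BCDK}.

No criterion of this kind can hold in general: we give an inverse semigroup whose contracted algebra is prime over $\mathbb Q$ but not over $\mathbb C$. Representation theory must therefore enter. Over a field, we consider conjugation-invariant families $N$ of subgroups of bounded order in the isotropy groups, and the set $\wh N$ of their simple modules. The algebra is semiprime if and only if $\wh N$ is always dense in a suitable sense. It is prime if and only if, whenever $\wh N$ is covered by two invariant sets, one of them is dense (Theorem~\ref{t:main}). Density can be tested in the isotropy groups, one at a time (Proposition~\ref{p:local}), and general coefficient rings reduce to fields (Proposition~\ref{p:coeff}).

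The main tool is a uniform version of the theorems of Connell and Passman. If two ideals of a group algebra have product zero and are generated by elements with at most $n$ terms, then a single normal subgroup, of order bounded in terms of $n$ alone, accounts for this (Theorem~\ref{t:uniform}).

Here is the plan. After a section of preliminaries, we prove the result on group algebras. The next section treats arbitrary ample groupoids and the one after it Hausdorff groupoids. We finish with inverse semigroup algebras and examples.

\section{Groupoids, inverse semigroups and their algebras}
We follow the notation of~\cite{St19} and refer to~\cite{Lawson,Paterson,St10} for background. Throughout, $R$ is a non-zero commutative ring with unit, $\Bbbk$ is a field and $\G$ is a non-empty ample groupoid. We count $0$ as a zero-divisor.

\subsection{Inverse semigroups}
Let $S$ be an inverse semigroup with involution $s\mapsto s^*$ and semilattice of idempotents $E(S)$. For $e\in E(S)$ we put $L_e=\{s\mid s^*s=e\}$ and write $G_e$ for the maximal subgroup at $e$. If $S$ has a zero, then $R_0S$ is the quotient of $RS$ by the span of that zero. The algebra $RS$ is the contracted algebra of $S$ with a new zero adjoined, so nothing is lost by considering only contracted algebras.

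\subsection{\'Etale groupoids}
The unit space $\Go$ is Hausdorff with a basis of compact open sets, but $\G$ need not be Hausdorff. We write $\dom,\ran$ for the domain and range maps, $G_x$ for the isotropy group at $x$, $\Is(\G)$ for the union of these groups, and $L_x=\dom\inv(x)$. The groupoid is \emph{topologically transitive} if any two non-empty open sets of units are joined by an arrow.

By a \emph{bisection} we always mean a compact open local bisection. Bisections form an inverse semigroup $\Bis$ and a basis for the topology. If $U\in\Bis$ and $x\in\dom(U)$, then $Ux$ is the arrow of $U$ with domain $x$. Two bisections that agree at $x$ agree near $x$.

\begin{Lemma}\label{l:shrink}
Let $U_1,\ldots,U_m\in\Bis$. Every non-empty open set of units contains a non-empty compact open set $W$ such that each $U_iW$ is empty or has domain $W$, and any two of the $U_iW$ are equal or disjoint.
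\end{Lemma}
\begin{proof}
Run through the open sets $\dom(U_i\cap U_j)$, including those with $i=j$, and intersect the current open set with each one that it meets. Any non-empty compact open subset of the result will do.
\end{proof}

\subsection{\'Etale groupoid algebras}
The algebra $R\G$ is the $R$-span of the characteristic functions $\chi_U$ with $U\in\Bis$, under convolution; one has $\chi_U\ast\chi_V=\chi_{UV}$. It is prime if $f\ast R\G\ast g=0$ forces $f=0$ or $g=0$, and semiprime if $f\ast R\G\ast f=0$ forces $f=0$.

The free module $RL_x$ is an $R\G$-$RG_x$-bimodule~\cite{St10}, with left action
\[f\cdot\gamma=\sum_{\delta\in L_x}f(\delta\gamma\inv)\,\delta .\]
Thus $f\cdot x$ is the restriction of $f$ to $L_x$. If $f\cdot x=0$, then $f\cdot y=0$ for all $y$ near $x$. Indeed, write $f=\sum r_i\chi_{U_i}$. The $U_i$ that are undefined at $x$ are undefined near $x$, and the others fall into classes that agree near $x$, each with coefficient sum zero.

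A set $Y\subseteq\Go$ is \emph{$R$-dense} if no non-zero $f\in R\G$ vanishes on $\dom\inv(Y)$. For invariant $Y$, this says that $\bigoplus_{x\in Y}RL_x$ is faithful. If $\G$ is Hausdorff, then every dense set is $R$-dense~\cite[Prop.~4.2]{St16}.

\section{Annihilating ideals in group algebras}
We use two theorems of B.~H.~Neumann. First, no group is a finite union of cosets of subgroups of infinite index~\cite{Ne54}. Second, in a finitely generated group with finite conjugacy classes the torsion elements form a finite subgroup with free abelian quotient~\cite{Ne51}. The first half of the following proof is the $\Delta$-method of Connell and Passman, cf.~\cite[Chpt.~4]{PaBook}.

\begin{Lemma}\label{l:unique}
For each $n$ there is a number $u(n)$ with the following property. Let $G$ be a group, $T$ a subgroup of index at most $n$ and $A\subseteq G$ with $1\leq|A|\leq n$. Then $G$ has a normal subgroup $N$ of order at most $u(n)$ such that:
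\begin{itemize}
\item[$(*)$] if $B\subseteq G$, $1\leq |B|\leq n$ and the elements of $B$ lie in distinct cosets of $N$, then there are $a\in A$, $t\in T$ and $b\in B$ such that $atb=a'tb'$, with $a'\in A$ and $b'\in B$, implies $a'=a$ and $b'=b$.
\end{itemize}
\end{Lemma}
\begin{proof}
We first find a finite normal subgroup satisfying $(*)$. Let $\Delta$ be the subgroup of elements of $G$ with finitely many conjugates, and let $W$ be the normal closure of $A\inv A\cap\Delta$. Then $W$ is finitely generated with finite conjugacy classes. Its torsion subgroup $N$ is finite and normal in $G$, and $W/N$ is free abelian. Order $W/N$ and let $\varphi\colon W\to W/N$ be the projection.

Let $B$ be as in $(*)$. For $z\in A\inv A\setminus\Delta$ and $w\in BB\inv$, the solutions $t$ of $t\inv zt=w$ form the empty set or a right coset of the centralizer of $z$, which has infinite index. These finitely many cosets cannot cover $T$, as otherwise finitely many translates of them would cover $G$. Choose $t\in T$ outside all of them. If $atb=a'tb'$, then $z=(a')\inv a$ satisfies $t\inv zt=b'b\inv$. Hence $z\in\Delta$, and so $z$ and $b'b\inv$ lie in $W$.

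Fix $a_0\in A$ and $b_0\in B$. Choose $a\in A\cap a_0W$ maximizing $\varphi(a_0\inv a)$ and $b\in B\cap Wb_0$ maximizing $\varphi(tbb_0\inv t\inv)$. If $atb=a'tb'$, then $a'\in a_0W$, $b'\in Wb_0$ and
\[(a_0\inv a)(tbb_0\inv t\inv)=(a_0\inv a')(tb'b_0\inv t\inv).\]
By maximality, corresponding factors have the same image under $\varphi$. Thus $b'b\inv\in N$, whence $b'=b$ and $a'=a$.

To bound $|N|$, use the first-order language of groups with a predicate for $T$ and $n$ constants listing $A$, possibly with repetitions. The hypotheses are expressed by a sentence. For each $k$, so is the assertion $\sigma_k$ that some normal subgroup of order at most $k$ satisfies $(*)$. Every model of the hypotheses satisfies some $\sigma_k$, and $\sigma_k$ implies $\sigma_{k+1}$. By the compactness theorem, one value of $k$ works for all models.
\end{proof}

For $F\leq G$ and a $\Bbbk F$-module $V$, write $\Ind_F^GV=\Bbbk G\otimes_{\Bbbk F}V$. The iteration that ends the next proof imitates the familiar argument bounding decision tree depth by a product of certificate sizes, cf.~\cite{BI}.

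\begin{Thm}\label{t:uniform}
For each $n$ there is a number $c(n)$ with the following property. Let $G$ be a group and $\Bbbk$ a field. Let $I,J$ be ideals of $\Bbbk G$ with $IJ=0$, each generated by elements whose supports have size at most $n$. Then $G$ has a normal subgroup $N$ of order at most $c(n)$ such that, for every simple $\Bbbk N$-module $V$, at least one of $I,J$ annihilates $\Ind_N^GV$.
\end{Thm}
\begin{proof}
Let $\mathcal A\subseteq I$ and $\mathcal B\subseteq J$ consist of the elements whose supports have size at most $n$. These sets are closed under left and right translation by $G$, and they span $I$ and $J$. For a finite normal subgroup $F$, let $\ell_F(\beta)$ be the number of cosets of $F$ meeting the support of $\beta$.

We claim that there is a normal subgroup $F'\supseteq F$, of order bounded in terms of $n$ and $|F|$, such that
\begin{equation}\label{eq:drop}
\ell_{F'}(\beta)<\ell_F(\beta)
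\end{equation}
whenever $\beta\in\mathcal B$ and there is a simple $\Bbbk F$-module $V$ for which neither $I$ nor $\beta$ annihilates $\Ind_F^GV$.

For $\alpha\in\Bbbk G$ and $s\in G$, put $\alpha_s=\sum_{h\in F}\alpha(sh)h$. Then $\alpha=\sum_s s\alpha_s$ and $\Ind_F^GV=\bigoplus_s s\otimes V$, where $s$ runs over coset representatives. If $\alpha$ does not annihilate $\Ind_F^GV$, then after a two-sided translation we have $\alpha_1V\neq0$. Each $s\otimes V$ is a simple $\Bbbk F$-module, and there are at most $|F|$ of these up to isomorphism. So the inertia group $T=\{s\mid s\otimes V\cong V\}$ has index at most $|F|$.

For each isomorphism class of simple modules $V$ with $I\cdot\Ind_F^GV\neq0$, fix $\alpha\in\mathcal A$ with $\alpha_1V\neq0$ and put
\[A=\{sF\in T/F\mid \alpha_sV\neq0\}.\]
Apply Lemma~\ref{l:unique} to $G/F$, $T/F$ and $A$, with $m=\max(n,|F|)$ in place of $n$, to obtain a normal subgroup $N_V/F$. Let $F'$ be the product of $F$ and the $N_V$. Then $|F'|\leq|F|\,u(m)^{|F|}$.

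Suppose that \eqref{eq:drop} fails for $\beta$ and $V$. Translating $\beta$, we may assume that $\beta_1V\neq0$. The elements of $B=\{sF\in T/F\mid\beta_sV\neq0\}$ lie in distinct cosets of $N_V/F$ because $\ell_{F'}(\beta)=\ell_F(\beta)$. Let $aF\in A$, $tF\in T/F$ and $bF\in B$ be given by $(*)$. Choose $v\in V$ with $\beta_bv\neq0$. Since $tb\otimes V\cong V$, there is $w\in b\otimes V$ with $\alpha_atw\neq0$. By Wedderburn's theorem, some $r\in\Bbbk F$ sends $b\otimes\beta_bv$ to $w$ and annihilates every simple module not isomorphic to $V$. Then
\[r\beta(1\otimes v)=\sum_{sF\in B}w_s,\qquad w_s\in s\otimes V,\quad w_b=w.\]
Now apply $\alpha t$. The term $s'\alpha_{s'}tw_s$ lies in $s'ts\otimes V$. If $s'tsF=atbF$, then $s'\in T$, and if the term is also non-zero, then $s'F\in A$. By $(*)$, the component of $\alpha tr\beta(1\otimes v)$ in $atb\otimes V$ is therefore $a\alpha_atw\neq0$. This contradicts $IJ=0$ and proves the claim.

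Put $F_0=1$, $F_{i+1}=F_i'$ and $N=F_n$. The order of $N$ is bounded in terms of $n$. Suppose that $V$ is a simple $\Bbbk N$-module and that neither $I$ nor $J$ annihilates $\Ind_N^GV$. Choose $\beta\in\mathcal B$ that does not annihilate it. If $V_i$ is a simple $\Bbbk F_i$-submodule of $V$, then $\Ind_{F_i}^GV_i$ maps onto $\Ind_N^GV$, so neither $I$ nor $\beta$ annihilates $\Ind_{F_i}^GV_i$. By \eqref{eq:drop},
\[n\geq\ell_{F_0}(\beta)>\ell_{F_1}(\beta)>\cdots>\ell_{F_n}(\beta)\geq1,\]
which is impossible.
\end{proof}

\section{Prime and semiprime \'etale groupoid algebras}
Let $Y\subseteq\Go$ be invariant. A \emph{bounded normal family} on $Y$ is a family $N$ of subgroups $N_x\leq G_x$, for $x\in Y$, such that $\sup_x|N_x|<\infty$ and $\gamma N_x\gamma\inv=N_y$ for every arrow $\gamma\colon x\to y$. No continuity is required. Such a family amounts to a choice of one normal subgroup per orbit, with bounded orders.

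Let $\wh N$ be the set of pairs $(x,V)$ with $x\in Y$ and $V$ a simple $\Bbbk N_x$-module, up to isomorphism. An arrow $\gamma\colon x\to y$ carries $(x,V)$ to $(y,{}^\gamma V)$, where $h\in N_y$ acts on ${}^\gamma V=V$ as $\gamma\inv h\gamma$. So we may speak of invariant subsets of $\wh N$. Define the $\Bbbk\G$-module
\[M(x,V)=\Bbbk L_x\otimes_{\Bbbk N_x}V.\]
Right multiplication by $\gamma\inv$ gives an isomorphism $M(x,V)\cong M(y,{}^\gamma V)$ taking $\gamma\otimes V$ to $y\otimes{}^\gamma V$.

For invariant $P\subseteq\wh N$, let $I(P)$ be the ideal of elements that annihilate $M(x,V)$ for all $(x,V)\in P$. We call $P$ \emph{$\Bbbk$-dense} if $I(P)=0$. When all the $N_x$ are trivial, $\wh N=Y$ and this is the earlier notion of density.

Our first step transfers Theorem~\ref{t:uniform} to groupoids. For Hausdorff groupoids, the passage from ideals of $\Bbbk\G$ to ideals of the isotropy group algebras is studied in~\cite{RvdH}.

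\begin{Prop}\label{p:separate}
Suppose that $f,g\in\Bbbk\G$ and $f\ast\Bbbk\G\ast g=0$. Then there is a bounded normal family $N$ on $\Go$ such that each $M(x,V)$ is annihilated by $f$ or by $g$.
\end{Prop}
\begin{proof}
Choose $n$ so that $f$ and $g$ are each linear combinations of $n$ characteristic functions of bisections. Fix $x\in\Go$. For $\delta,\gamma\in L_x$, put
\[f_{\delta,\gamma}=\sum_{h\in G_x}f(\delta h\gamma\inv)h\in\Bbbk G_x.\]
This element has support of size at most $n$. Also $f\cdot\gamma=\sum_\delta\delta f_{\delta,\gamma}$, where $\delta$ runs over any set of representatives of $L_x/G_x$. Since $f_{\delta h,\gamma h'}=h\inv f_{\delta,\gamma}h'$, the $f_{\delta,\gamma}$ span an ideal $I$ of $\Bbbk G_x$. Define $J$ from $g$ in the same way.

Given $\gamma,\gamma',\delta'\in L_x$, choose a bisection $A$ containing $\gamma(\delta')\inv$. Take it so small that $\dom(A)$ contains the range of no arrow in the support of $g\cdot\gamma'$, apart from $\ran(\delta')$. Then $\chi_A\cdot(g\cdot\gamma')=\gamma g_{\delta',\gamma'}$, and so
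\[0=(f\ast\chi_A\ast g)\cdot\gamma'=\sum_\delta\delta f_{\delta,\gamma}g_{\delta',\gamma'}.\]
Hence $IJ=0$. Let $N_x$ be the subgroup given by Theorem~\ref{t:uniform}. We have $M(x,V)=\Bbbk L_x\otimes_{\Bbbk G_x}\Ind_{N_x}^{G_x}V$. If $I$ annihilates $\Ind_{N_x}^{G_x}V$, then $f$ annihilates $M(x,V)$, and likewise for $J$ and $g$. Do this for one $x$ in each orbit and transport $N_x$ along the orbit. All the resulting groups have order at most $c(n)$.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{t:main}
Let $\G$ be an ample groupoid and $\Bbbk$ a field. Let $Y$ be a $\Bbbk$-dense invariant set of units, for instance $Y=\Go$.
\begin{enumerate}
\item $\Bbbk\G$ is semiprime if and only if $\wh N$ is $\Bbbk$-dense for every bounded normal family $N$ on $Y$.
\item $\Bbbk\G$ is prime if and only if, for every bounded normal family $N$ on $Y$ and all invariant sets $P,Q$ with $\wh N=P\cup Q$, at least one of $P,Q$ is $\Bbbk$-dense.
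\end{enumerate}
\end{Thm}
\begin{proof}
Suppose that $|N_x|\leq c$ for all $x\in Y$. Since $\Bbbk L_x$ is a free right $\Bbbk N_x$-module, a composition series of $\Bbbk N_x$ gives a filtration of $\Bbbk L_x$ of length at most $c$ whose factors have the form $M(x,V)$. Thus $I(\wh N)^c$ annihilates the faithful module $\bigoplus_{x\in Y}\Bbbk L_x$, and so $I(\wh N)^c=0$. If $\Bbbk\G$ is semiprime, it follows that $I(\wh N)=0$. If $\Bbbk\G$ is prime and $\wh N=P\cup Q$, then $I(P)I(Q)\subseteq I(\wh N)=0$, so $P$ or $Q$ is $\Bbbk$-dense.

Conversely, suppose that $f\ast\Bbbk\G\ast g=0$ with $f,g\neq0$. Restrict the family of Proposition~\ref{p:separate} to $Y$. Let $P$ and $Q$ consist of the pairs whose modules are annihilated by $f$ and by $g$, respectively. These sets are invariant, they cover $\wh N$, and neither is $\Bbbk$-dense. If $f=g$, then $P=\wh N$.
\end{proof}

For a single orbit, we obtain a sharp form of~\cite[Thm.~4.9]{St19}, which is the case where $G_x$ has no non-trivial finite normal subgroup.

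\begin{Cor}\label{c:orbit}
Suppose that the orbit of $x$ is $\Bbbk$-dense. Then $\Bbbk\G$ is prime if and only if every finite normal subgroup $F$ of $G_x$ has a simple module $V$ such that $\Bbbk L_x\otimes_{\Bbbk F}V$ is faithful.
\end{Cor}
\begin{proof}
Bounded normal families on the orbit correspond to finite normal subgroups $F$ of $G_x$. If $\Bbbk\G$ is prime, then the annihilators of the finitely many modules $M(x,V)$ have zero intersection, so one of them is zero. Conversely, if $M(x,V)$ is faithful, then any invariant set containing $(x,V)$ is $\Bbbk$-dense.
\end{proof}

We next show that density can be decided without reference to $\Bbbk\G$. The use of limits of subgroups is modelled on work on the singular ideal, cf.~\cite{Hume}.

Let $N$ be a bounded normal family on $Y$ and let $P\subseteq\wh N$ be invariant. The groups $N_y$ fall into finitely many isomorphism classes. We may therefore choose matrix representations $\rho_{y,V}$ affording the modules $V$ in such a way that only finitely many matrices occur altogether. Extend $\rho_{y,V}$ by zero from $N_y$ to $L_y$. A matrix-valued function $\rho$ on $G_x$ is a \emph{limit of $P$ at $x$} if there is a net $(y_\lambda,V_\lambda)$ in $P$ with $y_\lambda\to x$ such that
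\[\rho_{y_\lambda,V_\lambda}(Uy_\lambda)=\rho(h)\quad\text{eventually}\]
whenever $h\in G_x$ and $h\in U\in\Bis$. By Tychonoff's theorem, every net in $P$ with $y_\lambda\to x$ has a subnet defining a limit. The $h$ with $\rho(h)\neq0$ form a subgroup of $G_x$, and $\rho$ restricts to a representation of this subgroup with finite image. Write $\Ind\rho$ for the induced $\Bbbk G_x$-module.

\begin{Prop}\label{p:local}
If $Y$ is $\Bbbk$-dense, then the following are equivalent.
\begin{enumerate}
\item $P$ is $\Bbbk$-dense.
\item Let $x\in Y$, let $0\neq\sum_ia_ih_i\in\Bbbk G_x$ with the $h_i$ distinct, and let $h_i\in U_i\in\Bis$. Then there are $(y,V)\in P$, with $y$ arbitrarily close to $x$, such that $(\sum_ia_iU_iy)\otimes V\neq0$ in $M(y,V)$.
\item For each $x\in Y$, the direct sum of the modules $\Ind\rho$, over all limits $\rho$ of $P$ at $x$, is a faithful $\Bbbk G_x$-module.
\end{enumerate}
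\end{Prop}
\begin{proof}
Suppose that (2) fails on a compact open neighborhood $W\subseteq\bigcap_i\dom(U_i)$ of $x$. Then $f=\sum_ia_i\chi_{U_iW}$ is non-zero and annihilates $y\otimes V$ for all $(y,V)\in P$. Since $P$ is invariant, $f\in I(P)$. Thus (1) implies (2).

Take data as in (2) and put $a=\sum_ia_ih_i$. Comparing components in the cosets of $N_y$ shows, for $y$ near $x$, that $(\sum_ia_iU_iy)\otimes V=0$ if and only if
\[\sum_ia_i\rho_{y,V}(U_j\inv U_iy)=0\quad\text{for all }j.\]
Similarly, $a$ annihilates the subspace $1\otimes\rho$ of $\Ind\rho$ if and only if $\sum_ia_i\rho(h_j\inv h_i)=0$ for all $j$. Passing to subnets, we see that the conclusion of (2) holds for these data exactly when $a(1\otimes\rho)\neq0$ for some limit $\rho$. Hence (2) implies (3).

Finally, suppose that $0\neq f\in I(P)$. Choose $x\in Y$ with $f\cdot x\neq0$. After multiplying $f$ on the left by the characteristic function of a small bisection, we may assume that $a=f\cdot x$ is a non-zero element of $\Bbbk G_x$. Let $h\in G_x$ and $h\in U\in\Bis$. Write $ah=\sum_ia_ih_i$ and choose bisections $U_i\ni h_i$. The element $f'=f\ast\chi_U$ of $I(P)$ satisfies $f'\cdot x=ah$, and so $f'\cdot y=\sum_ia_iU_iy$ for $y$ near $x$. By the previous paragraph, $ah(1\otimes\rho)=0$ for every limit $\rho$. As $h$ was arbitrary, $a$ annihilates every $\Ind\rho$, and (3) fails.
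\end{proof}

The following reduction extends Theorem~\ref{t:main} to all coefficient rings.

\begin{Prop}\label{p:coeff}
The algebra $R\G$ is prime if and only if $R$ is an integral domain and $\Bbbk\G$ is prime, where $\Bbbk$ is the field of fractions of $R$. It is semiprime if and only if $R$ is reduced and $\mathbb F_p\G$ is semiprime for each prime number $p$ that is a zero-divisor in $R$.
\end{Prop}
\begin{proof}
If $rr'=0$ in $R$, then $r\chi_W\ast R\G\ast r'\chi_W=0$ for any compact open $W\subseteq\Go$. So the conditions on $R$ are necessary. The first assertion follows by clearing denominators.

Suppose that $pr=0$ with $r\neq0$. If $0\neq f\in\mathbb F_p\G$ and $f\ast\mathbb F_p\G\ast f=0$, then $rf$ is a well-defined non-zero element of $R\G$ with $rf\ast R\G\ast rf=0$.

Conversely, let $R$ be reduced and let $f\ast R\G\ast f=0$ with $f\neq0$. Some minimal prime $\mathfrak p$ of $R$ omits a value of $f$. Let $\Bbbk$ be the field of fractions of $R/\mathfrak p$. By Proposition~\ref{p:separate}, the image $\bar f\neq0$ of $f$ in $\Bbbk\G$ lies in $I(\wh N)$ for some bounded normal family $N$ on $\Go$. Membership in $I(\wh N)$ means that
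\begin{equation}\label{eq:rad}
\sum_{h\in N_x}\bar f(\delta h\gamma\inv)h\in\rad(\Bbbk N_x)\qquad(x\in\Go,\ \gamma,\delta\in L_x).
\end{equation}
By Maschke's theorem, $\Bbbk$ has characteristic $p>0$. Then $p$ lies in the minimal prime $\mathfrak p$, so it is a zero-divisor. As $\mathbb F_p$ is perfect, $\rad(\Bbbk N_x)=\Bbbk\otimes\rad(\mathbb F_pN_x)$. Write $\bar f=\sum_j\lambda_jf_j$ with $f_j\in\mathbb F_p\G$ and the $\lambda_j$ linearly independent over $\mathbb F_p$. Each $f_j$ satisfies \eqref{eq:rad} over $\mathbb F_p$, and some $f_j$ is non-zero. So $\mathbb F_p\G$ is not semiprime, by Theorem~\ref{t:main}.
\end{proof}

\section{The Hausdorff case}
A \emph{finite normal bundle} of order $n$ over a non-empty compact open set $W\subseteq\Go$ is a disjoint union $N\subseteq\Is(\G)$ of $n$ bisections with domain $W$ such that each $N_x=N\cap G_x$, for $x\in W$, is a subgroup, and $\gamma N_x\gamma\inv=N_y$ for all arrows $\gamma\colon x\to y$ with $x,y\in W$. If $\G$ is Hausdorff, then after shrinking $W$ these are just the compact open normal subgroup bundles of the reduction of $\G$ to $W$. They obstruct primeness in any ample groupoid.

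\begin{Prop}\label{p:necessary}
Let $N$ be a finite normal bundle of order $n$. If $R\G$ is prime, then $n=1$. If $R\G$ is semiprime, then $n$ is not a zero-divisor in $R$.
\end{Prop}
\begin{proof}
The corner $\chi_W\ast R\G\ast\chi_W$ inherits primeness or semiprimeness. It is spanned by the $\chi_A$ with $\dom(A),\ran(A)\subseteq W$, and $AN=NA$ for such $A$. So $\chi_N$ is central in the corner. Moreover, $\chi_N\ast\chi_N=n\chi_N$. If $n>1$, then $\chi_N$ and $\chi_N-n\chi_W$ are non-zero central elements with product zero. If $rn=0$ and $r\neq0$, then $r\chi_N$ is a non-zero central element with square zero.
\end{proof}

For the converse we must extract an open bundle from a family that has no continuity. We assume only the following condition.
\begin{itemize}
\item[(D)] Every dense subset of $\Go$ is $R$-dense.
\end{itemize}
Hausdorff groupoids satisfy (D). By Lemma~\ref{l:shrink}, (D) is equivalent to each non-zero $f\in R\G$ being a non-zero constant on some non-empty bisection, that is, to the vanishing of the singular ideal of~\cite{CEPSS,SS}. We shall need Dietzmann's lemma: a finite conjugation-invariant set of torsion elements of a group generates a finite subgroup~\cite[14.5.7]{Robinson}.

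\begin{Lemma}\label{l:extract}
Assume \textup{(D)}. Let $B_1,\ldots,B_m\subseteq\Is(\G)$ be bisections with a common non-empty domain $U$, and suppose that every arrow of $B_i$ has the same finite order $n_i$. Suppose that $N$ is a bounded normal family on $\Go$ and that, for each $x\in U$, some $B_ix$ belongs to $N_x$. Then $\G$ has a finite normal bundle whose order is divisible by some $n_i$.
\end{Lemma}
\begin{proof}
A \emph{configuration} over a non-empty compact open set $W$ is a non-empty finite set $\mathcal C$ of bisections $C$, with $\dom(C)\subseteq U$ and $\ran(C)=W$, such that any two of the bisections $CB_iC\inv$ are equal or disjoint. We call the latter its \emph{sheets}; they lie in $\Is(\G)$ and have domain $W$. Configurations exist by Lemma~\ref{l:shrink}. A \emph{cover} is a set of sheets that contains, for each $C\in\mathcal C$, at least one of $CB_1C\inv,\ldots,CB_mC\inv$. If $A$ is a non-empty bisection with $\dom(A)\subseteq W$, then $A\mathcal C$ is a configuration over $\ran(A)$. Conjugation by $A$ matches the sheets and covers of $\mathcal C$ bijectively with those of $A\mathcal C$.

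For any $y\in W$, the sheets meeting $N_y$ form a cover of size at most $|N_y|$. So the least size of a cover is bounded over all configurations. Let $k\geq1$ be its largest value. Among the configurations attaining $k$, choose $\mathcal C$, over $W$ say, with the fewest covers of size $k$. Let $\mathcal D$ be the set of sheets occurring in these covers, and put $D=\bigcup\mathcal D$ and $D_x=D\cap G_x$. We claim that
\begin{equation}\label{eq:inv}
\gamma D_x\gamma\inv=D_y\quad\text{for all }\gamma\colon x\to y\text{ with }x,y\in W.
\end{equation}

Let $A$ be a bisection containing $\gamma$ with $\dom(A),\ran(A)\subseteq W$. By Lemma~\ref{l:shrink}, every non-empty open subset of $\ran(A)$ contains a set $W'$ over which
\[\mathcal C'=W'\mathcal C\cup W'A\mathcal C\]
is a configuration. A cover of $\mathcal C'$ contains a cover of $W'\mathcal C$ and a cover of $W'A\mathcal C$. Hence its least possible size is at least $k$, and so equals $k$. Moreover, every cover of $\mathcal C'$ of size $k$ is itself a cover of both $W'\mathcal C$ and $W'A\mathcal C$. By the choice of $\mathcal C$, the configuration $\mathcal C'$ has at least as many covers of size $k$ as either of them. All three therefore have the same covers of size $k$, whence $W'D=W'ADA\inv$. It follows that
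\[\chi_A\ast\chi_D\ast\chi_{A\inv}-\chi_{\ran(A)}\ast\chi_D\in R\G\]
vanishes on $L_z$ for a dense set of units $z$. By (D) it is zero, which proves \eqref{eq:inv}.

The members of $\mathcal D$ have finite order in the group of bisections that lie in $\Is(\G)$ and have domain $W$. By \eqref{eq:inv} and Lemma~\ref{l:shrink}, we may shrink $W$ so that $\mathcal D$ is closed under conjugation by its members. Then $\mathcal D$ generates a finite group, by Dietzmann's lemma. Shrink $W$ again so that the members of this group are equal or disjoint. Their union has fiber $\langle D_x\rangle$ at $x$, so it is a finite normal bundle by \eqref{eq:inv}. Each fiber contains an element of order $n_i$ for some $i$.
\end{proof}

\begin{Thm}\label{t:hausdorff}
Let $\G$ be a Hausdorff ample groupoid or, more generally, an ample groupoid satisfying \textup{(D)}.
\begin{enumerate}
\item $R\G$ is prime if and only if $R$ is an integral domain, $\G$ is topologically transitive and every finite normal bundle has order $1$.
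\item $R\G$ is semiprime if and only if $R$ is reduced and no finite normal bundle has order a zero-divisor in $R$.
\end{enumerate}
\end{Thm}
\begin{proof}
Necessity follows from Propositions~\ref{p:coeff} and~\ref{p:necessary}, together with the fact that primeness implies topological transitivity~\cite[Prop.~4.3]{St19}.

For sufficiency, assume the conditions in (1) or in (2). Suppose that $f\ast R\G\ast g=0$ with $f,g\neq0$, where $g=f$ in case (2). By (D), each of $f,g$ is a non-zero constant on a non-empty bisection. Multiplying on the left by characteristic functions of bisections, we may take these bisections to consist of units. In case (1) we then use topological transitivity to conjugate $g$ by a bisection. In either case we may thus assume that $f$ and $g$ take non-zero constant values $r$ and $r'$ on one non-empty compact open set $U\subseteq\Go$.

Choose a minimal prime $\mathfrak p$ of $R$ with $rr'\notin\mathfrak p$, and let $\Bbbk$ be the field of fractions of $R/\mathfrak p$. Apply Proposition~\ref{p:separate} to the images $\bar f,\bar g\in\Bbbk\G$ to obtain a family $N$, with $|N_x|\leq c$ say. For $x\in U$, let $a,b\in\Bbbk N_x$ be the restrictions of $\bar f,\bar g$ to $N_x$. Both have non-zero identity coefficient. The component of $\bar f\cdot(x\otimes v)$ in $x\otimes V$ is $x\otimes av$, and similarly for $\bar g$. Hence each simple $\Bbbk N_x$-module is annihilated by $a$ or by $b$.

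In case (1), it follows that $a$ and $b$ are not both scalars. So $N_x$ contains a non-identity element in the support of $f$ or of $g$. In case (2), $a$ is a non-zero element of $\rad(\Bbbk N_x)$. Thus $\Bbbk$ has characteristic $p>0$, and $p\in\mathfrak p$ is a zero-divisor in $R$. We use a standard trace argument, cf.~\cite[Sec.~2.3]{PaBook}. If $q$ is a large power of $p$, then $0=a^q\equiv\sum_ha(h)^qh^q$ modulo the span of the additive commutators. Comparing identity coefficients gives $\sum_{h^q=1}a(h)^q=0$. So $N_x$ contains a non-identity element of $p$-power order in the support of $f$.

Cover the supports of $f$ and $g$ by finitely many bisections $B_i$. The set of units fixed by $B_i$ is closed, so we may shrink $U$ until each $B_i$ fixes either every point or no point of $U$. Discard those of the second kind and replace the others by $B_iU$. Apply Lemma~\ref{l:shrink} to the powers $B_i^j$ with $0\leq j\leq c$, where $B_i^0=U$, and shrink $U$ accordingly. Now, for each $i$, either all arrows of $B_i$ have order greater than $c$, or they all have the same order $n_i\leq c$. Keep only the $B_i$ with $1<n_i\leq c$ and, in case (2), with $n_i$ a power of $p$. For every $x\in U$, one of the remaining $B_ix$ lies in $N_x$.

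Lemma~\ref{l:extract} now yields a finite normal bundle of order greater than $1$ in case (1), and of order divisible by $p$ in case (2). This is a contradiction.
\end{proof}

The fibers of a finite normal bundle are finite normal subgroups of the isotropy groups over a whole open set, and the bundle lies in the interior of $\Is(\G)$. So Theorem~\ref{t:hausdorff} contains both~\cite[Thm.~4.4]{RvdH} and the results on effective groupoids in~\cite{St19}. It also shows that, for Hausdorff $\G$, primeness of $R\G$ does not depend on the integral domain $R$.

\section{Applications}
We now translate our results into the language of inverse semigroups, and then give two examples.

\subsection{Inverse semigroup algebras}
Let $S\neq\{0\}$ be an inverse semigroup with zero and let $\G=\G_0(S)$ be its contracted universal groupoid. We recall some facts from~\cite{St10,St16}; see also~\cite[Sec.~5.2]{St19}. One has $R_0S\cong R\G$. The principal characters $\theta_e$, for $0\neq e\in E(S)$, form an invariant set of units that is dense and $R$-dense. The map $s\mapsto[s,\theta_e]$ identifies $L_e$ with $L_{\theta_e}$ and $G_e$ with $G_{\theta_e}$, and the arrow $[s,\theta_e]$ has range $\theta_{ss^*}$. More generally, $[s,\theta_e]$ corresponds to $se$ whenever $e\leq s^*s$.

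A \emph{basic set at $e\neq0$} is a set of idempotents of the form
\[U=\{f\neq0\mid f\leq e,\ f\not\leq e_1,\ldots,f\not\leq e_k\}\]
with $e_1,\ldots,e_k<e$. Let $\wh U$ be the compact open set of proper characters taking the value $1$ on $e$ and $0$ on each $e_i$. Then $\theta_f\in\wh U$ if and only if $f\in U$, and the sets $\wh U$ form a neighborhood base at $\theta_e$.

A \emph{bounded normal family in $S$} consists of subgroups $N_e\leq G_e$ of bounded order, for $e\neq0$, with $sN_{s^*s}s^*=N_{ss^*}$ for all $s\neq0$. As before, $\wh N$ is the set of pairs $(e,V)$ with $V$ a simple $\Bbbk N_e$-module, and invariance refers to conjugation. Call an invariant set $P\subseteq\wh N$ \emph{detecting} if, for every $e\neq0$, every non-zero $a\in\Bbbk G_e$ and every basic set $U$ at $e$, there is $(f,V)\in P$ with $f\in U$ and
\[af\otimes V\neq0\quad\text{in }\Bbbk L_f\otimes_{\Bbbk N_f}V.\]

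\begin{Thm}\label{t:semigroup}
Let $S\neq\{0\}$ be any inverse semigroup with zero. Then $\Bbbk_0S$ is semiprime if and only if $\wh N$ is detecting for every bounded normal family $N$ in $S$. It is prime if and only if, whenever such an $\wh N$ is the union of two invariant sets, one of them is detecting.
\end{Thm}
\begin{proof}
Let $Y$ be the set of principal characters. Condition (2) of Proposition~\ref{p:local} does not depend on the choice of the bisections $U_i$, since any two choices agree near $x$. If we take for $U_i$ the set of germs of $h_i\in G_e$, it says exactly that $P$ is detecting. Now apply Theorem~\ref{t:main}.
\end{proof}

Other coefficient rings are covered by Proposition~\ref{p:coeff}.

One calls $S$ a \emph{weak semilattice} if the common lower bounds of any two elements form a finitely generated lower set. In this case $\G$ is Hausdorff~\cite[Sec.~5]{St10}. Examples include $E^*$-unitary inverse semigroups and $E$-unitary ones with a zero adjoined. Say that a finite subgroup $F\leq G_e$, with $e\neq0$, is \emph{locally normal} if there is a basic set $U$ at $e$ such that $sF=Fs$ whenever $s^*s,ss^*\in U$.

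\begin{Thm}
Let $S\neq\{0\}$ be an inverse semigroup with zero that is a weak semilattice.
\begin{enumerate}
\item $R_0S$ is prime if and only if $R$ is an integral domain, every locally normal finite subgroup is trivial and, for any two basic sets $U,U'$, some $s\in S$ has $s^*s\in U$ and $ss^*\in U'$.
\item $R_0S$ is semiprime if and only if $R$ is reduced and no locally normal finite subgroup has order a zero-divisor in $R$.
\end{enumerate}
\end{Thm}
\begin{proof}
Every non-empty open set of units contains some $\wh U$. If an arrow joins $\wh U$ to $\wh{U'}$, then one with principal domain does, because $\dom$ is open. So the last condition in (1) is topological transitivity. By Theorem~\ref{t:hausdorff}, it remains to show that finite normal bundles and locally normal finite subgroups have the same orders.

For a finite subgroup $F\leq G_e$ and a basic set $U$ at $e$, put
\[N=\{[g,\theta]\mid g\in F,\ \theta\in\wh U\}.\]
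The domain of any finite normal bundle contains some $\theta_e$, and near $\theta_e$ the bundle has this form, with $F$ its fiber at $\theta_e$. Conversely, as $\G$ is Hausdorff, any such $N$ is a disjoint union of $|F|$ bisections once $U$ is small enough.

Note that $g\in F$ fixes $\theta_f$, for $f\in U$, exactly when $gfg^*=f$, that is, when $g$ commutes with $f$. Suppose this holds for all such $g$ and $f$, and let $f=s^*s$ and $f'=ss^*$ lie in $U$. Then $[s,\theta_f]N_{\theta_f}$ and $N_{\theta_{f'}}[s,\theta_f]$ correspond to the subsets $sF$ and $Fs$ of $L_f$. Hence, if $N$ is a finite normal bundle, then $F$ is locally normal.

Conversely, let $U$ witness that $F$ is locally normal, and take it small as above. For $f\in U$ we have $fF=Ff$. So each $gf$ has the form $fg'$, whence $gfg^*=f$. Thus $F$ fixes the principal characters in $\wh U$, and $N\subseteq\Is(\G)$ by density. Let $A$ be a bisection with domain and range in $\wh U$. By the previous paragraph, $\chi_A\ast\chi_N-\chi_N\ast\chi_A$ vanishes on all arrows with principal domain, so it is zero. Therefore $N$ is a finite normal bundle.
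\end{proof}

\subsection{Examples}
Our first example shows that the isotropy groups alone do not decide the matter. Let the wreath product $G=C_p\wr\mathbb Z$ act on a Cantor set $X$ through a minimal action of $\mathbb Z$, and let $\G=G\ltimes X$. Every isotropy group is the base group $\bigoplus_{\mathbb Z}C_p$. So no isotropy group algebra is prime, and over $\mathbb F_p$ none is semiprime. After shrinking its domain $W$, a finite normal bundle has the form $F\times W$ with $F$ a finite subgroup of the base group. Some non-zero shift moves a point of $W$ into $W$ and hence normalizes $F$, which forces $F=1$. By Theorem~\ref{t:hausdorff}, $R\G$ is prime for every integral domain $R$. This example is also within the scope of~\cite{Pa84}.

The second example shows that simple modules cannot be removed from Theorems~\ref{t:main} and~\ref{t:semigroup}. It is an inverse semigroup of a self-similar action over an infinite alphabet, as in~\cite{SS}. Let a finite group $H$ act on a non-empty set $\Omega$, and hence on the alphabet $\Sigma=\Omega\times\mathbb N$. Let $Q$ be the left cancellative monoid of pairs $uh$, with $u$ a word over $\Sigma$ and $h\in H$, multiplied using the rule $hx=h(x)$ for letters $x$. Let $S$ consist of the empty map and the partial bijections $uhv^*\colon vq\mapsto uhq$ of $Q$, where $u,v$ are words and $h\in H$. This is a $0$-bisimple inverse monoid with $L_1=Q$ and $G_1=H$.

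\begin{Prop}
Let $\mathfrak a\subseteq\Bbbk H$ be the annihilator of the permutation module $\Bbbk\Omega$. Then $\Bbbk_0S$ is prime if and only if $\mathfrak a$ is zero or a simple algebra.
\end{Prop}
\begin{proof}
Let $V$ be a simple $\Bbbk H$-module and put $M=\Bbbk L_1\otimes_{\Bbbk H}V=\bigoplus_ww\otimes V$, where $w$ runs over all words. The element $uhv^*$ sends $v\otimes\xi$ to $u\otimes h\xi$ and $vxw\otimes\xi$ to $uh(x)w\otimes\xi$, and it annihilates the other summands. So $uav^*$ annihilates $M$ for all $a\in\mathfrak a\cap\Ann V$.

Conversely, suppose that $\alpha=\sum ua_{u,v}v^*\neq0$ annihilates $M$, where $a_{u,v}\in\Bbbk H$. Choose $v$ of least length with some $a_{u,v}\neq0$. Applying $\alpha$ to $v\otimes V$ shows that $a_{u,v}\in\Ann V$. Choose $k$ such that no letter of $\Omega\times\{k\}$ occurs in $\alpha$. Applying $\alpha$ to $vx\otimes V$, for $x\in\Omega\times\{k\}$, shows that $a_{u,v}\in\mathfrak a$. Thus $M$ is faithful if and only if $\mathfrak a\cap\Ann V=0$.

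If $F$ is normal in $H$ and $V'$ is a simple $\Bbbk F$-submodule of $V$, then $\Bbbk L_1\otimes_{\Bbbk F}V'$ maps onto $M$. So by Corollary~\ref{c:orbit}, $\Bbbk_0S$ is prime if and only if $\mathfrak a\cap\Ann V=0$ for some simple $V$. This says that $\mathfrak a$ embeds as an ideal in a simple quotient of $\Bbbk H$, which is equivalent to the stated condition.
\end{proof}

Take $H=C_3$ and let $\Omega$ be a point, so that $\mathfrak a$ is the augmentation ideal. Then $\Bbbk_0S$ is prime if and only if $t^2+t+1$ is irreducible over $\Bbbk$. It is thus prime over $\mathbb Q$ and $\mathbb F_2$, but not over $\mathbb C$ or $\mathbb F_4$. No condition involving only the groupoid and the characteristic can therefore describe primeness in general. In particular, Theorem~\ref{t:hausdorff} is false without (D).

We close by noting that the bound $c(n)$ in Theorem~\ref{t:uniform} comes from a compactness argument. We do not know its rate of growth.

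\begin{thebibliography}{99}
\bibitem{BCDK} T.~Berendschot, S.~Chakraborty, M.~Donvil and S.-J. Kim, \emph{Factoriality of groupoid von Neumann algebras}, arXiv:2402.04449.
\bibitem{BI} M.~Blum and R.~Impagliazzo, \emph{Generic oracles and oracle classes}, Proc. 28th IEEE Symposium on Foundations of Computer Science (1987), 118--126.
\bibitem{CEPSS} L.~O. Clark, R.~Exel, E.~Pardo, A.~Sims and C.~Starling, \emph{Simplicity of algebras associated to non-Hausdorff groupoids}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3669--3712.
\bibitem{CFST} L.~O. Clark, C.~Farthing, A.~Sims and M.~Tomforde, \emph{A groupoid generalisation of Leavitt path algebras}, Semigroup Forum \textbf{89} (2014), 501--517.
\bibitem{Connell} I.~G. Connell, \emph{On the group ring}, Canad. J. Math. \textbf{15} (1963), 650--685.
\bibitem{Hume} J.~B. Hume, \emph{Quasi-regular representations, algebraic covers, and singular ideals}, arXiv:2612.01690.
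\bibitem{LLOW} D.~L\"annstr\"om, P.~Lundstr\"om, J.~\"Oinert and S.~Wagner, \emph{Prime group graded rings with applications to partial crossed products and Leavitt path algebras}, arXiv:2105.09224.
\bibitem{Lawson} M.~V. Lawson, \emph{Inverse semigroups}, World Scientific, 1998.
\bibitem{Munn} W.~D. Munn, \emph{On contracted semigroup rings}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 109--117.
\bibitem{Ne51} B.~H. Neumann, \emph{Groups with finite classes of conjugate elements}, Proc. London Math. Soc. (3) \textbf{1} (1951), 178--187.
\bibitem{Ne54} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.
\bibitem{Pa62} D.~S. Passman, \emph{Nil ideals in group rings}, Michigan Math. J. \textbf{9} (1962), 375--384.
\bibitem{PaBook} D.~S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.
\bibitem{Pa84} D.~S. Passman, \emph{Infinite crossed products and group-graded rings}, Trans. Amer. Math. Soc. \textbf{284} (1984), 707--727.
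\bibitem{Paterson} A.~L.~T. Paterson, \emph{Groupoids, inverse semigroups, and their operator algebras}, Birkh\"auser, 1999.
\bibitem{RvdH} S.~W. Rigby and T.~van den Hove, \emph{A classification of ideals in Steinberg and Leavitt path algebras over arbitrary rings}, J. Algebra \textbf{588} (2021), 200--249.
\bibitem{Robinson} D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.
\bibitem{St10} B.~Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010), 689--727.
\bibitem{St16} B.~Steinberg, \emph{Simplicity, primitivity and semiprimitivity of \'etale groupoid algebras with applications to inverse semigroup algebras}, J. Pure Appl. Algebra \textbf{220} (2016), 1035--1054.
\bibitem{St19} B.~Steinberg, \emph{Prime \'etale groupoid algebras with applications to inverse semigroup and Leavitt path algebras}, J. Pure Appl. Algebra \textbf{223} (2019), 2474--2488; arXiv:1802.01550.
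\bibitem{SS} B.~Steinberg and N.~Szak\'acs, \emph{Simplicity of inverse semigroup and \'etale groupoid algebras}, Adv. Math. \textbf{380} (2021), 107611.
\end{thebibliography}

\end{document}
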